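\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of local $C^0$-semi-rigidity for meandering-hyperbolic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kim recently showed that a meandering-hyperbolic action on a compact metric space is a topological factor of every $C^0$-nearby action. We give a short, self-contained proof of this theorem. Two elementary inequalities for the distance between an orbit and a pseudo-orbit take the place of the uniform contraction lemmas of earlier proofs. The argument also shows that every meandering-hyperbolic action has the shadowing property.
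\end{abstract}

\section{Introduction}

Many boundary actions of discrete groups keep their dynamics under perturbation. Sullivan \cite{Sul} explained this for convex cocompact Kleinian groups by a coding argument. Expansion assigns to each limit point a family of rays in the group, and the action is $C^1$-stable because the rays of one point fellow-travel. Kapovich, Kim, and Lee \cite{KKL} found that a weaker condition on the rays, called \emph{meandering hyperbolicity}, is enough for stability under Lipschitz perturbations. Their condition also covers the actions of cocompact lattices in semisimple Lie groups on flag manifolds.

For $C^0$ perturbations one can only expect a semi-conjugacy. Its existence was proved by Mann--Manning--Weisman \cite{MMW} for word-hyperbolic groups acting on their boundaries, and by Connell--Islam--Nguyen--Spatzier \cite{CINS} for cocompact lattices acting on flag manifolds. Kim \cite[Theorem~1.1]{Kim} then proved the following general theorem and applied it to both classes. We include the bound on $d(\phi(y),y)$, which Kim obtains at the end of the proof.

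\begin{theorem}[Kim]\label{thm:main}
Let $\Gamma$ be a finitely generated group of homeomorphisms of a compact metric space $(M,d)$, and assume that its action $\iota:\Gamma\to\Homeo(M)$ is meandering hyperbolic. For each $\ep>0$ there is a $C^0$-neighborhood $\mathcal V$ of $\iota$ in $\Hom(\Gamma,\Homeo(M))$ such that every $\rho\in\mathcal V$ admits a continuous surjection $\phi:M\to M$ with
\[
\phi\circ\rho(g)=\iota(g)\circ\phi
\quad\text{and}\quad
d(\phi(y),y)\le\ep
\qquad(g\in\Gamma,\ y\in M).
\]
\end{theorem}

Kim's proof follows the plan of \cite{MMW}. So does the proof of a closely related criterion of Nguyen--Weisman \cite[Section~2]{NW}, which is stated in terms of finite automata. One attaches a nested sequence of domains to each ray, proves that the domains of nearby rays nest into each other after a uniformly bounded delay, and shows that this survives perturbation. The perturbed sequences define a set-valued map, whose values are shown to be independent of choices, to be equivariant, and to partition $M$. They are the fibers of $\phi$, whose continuity is then checked separately.

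In this paper we give a simpler proof, which needs no uniform contraction lemma, no perturbed domains, and no set-valued map. We estimate the distance between an orbit and a pseudo-orbit directly, and obtain the following.

\begin{theorem}\label{thm:shadow}
Every meandering-hyperbolic action of a finitely generated group on a compact metric space has the shadowing property.
\end{theorem}

The point is that, along a ray, this distance is either always small or eventually large. It cannot pass from small to large within a bounded number of steps in the group. Smallness therefore spreads from one ray to all equivalent rays, and from there to the whole group.

Several ingredients are borrowed. The passage from shadowing and expansivity to a continuous equivariant map is due to Walters \cite{Wal}, and to Chung--Lee \cite{CL} for group actions. We repeat this short argument and add surjectivity, which it does not provide in general. Doucha \cite{Dou} took this route for boundaries of word-hyperbolic groups. Doucha's proof of shadowing rests on the geometry of quasi-geodesics, which either fellow-travel or diverge. In our proof of Theorem~\ref{thm:shadow}, Step~1 is the classical shadowing argument for expanding maps, which also appears in \cite[Section~5, Step~4]{Kim}. Our Step~3 exploits the free first letter of a code, as does the equivariance argument in \cite[Section~5, Step~3]{Kim}. The main saving is Step~2, whose few lines replace the uniform contraction and perturbation theory of \cite[Sections~3 and~4]{Kim}. No result of the cited papers is used in the proofs.

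Section~\ref{sec:prelim} contains the definitions and two immediate consequences of them. Theorem~\ref{thm:shadow} is proved in Section~\ref{sec:shadow}, and Theorem~\ref{thm:main} in Section~\ref{sec:rigid}.

\section{Preliminaries}\label{sec:prelim}

We use the definitions of \cite[Section~2]{Kim}. From now on, $(M,d)$ is a nonempty compact metric space and $\Gamma<\Homeo(M)$ is finitely generated. We write $B(p,r)$ for an open ball, $g[A]$ for the image of a set $A$, and $d_S(g,h)=|g^{-1}h|_S$ for the word metric of a generating set $S$. The $C^0$ topology makes $\Homeo(M)$ a topological group. Hence, for each $g\in\Gamma$, the homeomorphism $\rho(g)$ depends continuously on $\rho\in\Hom(\Gamma,\Homeo(M))$.

\subsection{Expanding actions}

\begin{definition}[Expanding datum]
An \emph{expanding datum} $\D=(I,\U,S,\lambda,\delta)$ consists of a finite set $I$, an open cover $\U=\{U_i\}_{i\in I}$ of $M$, a symmetric generating set $S=\{s_i\}_{i\in I}$ of $\Gamma$, and constants $\lambda>1$ and $\delta>0$. We require that every ball $B(p,\delta)$ lie in some $U_i$, and that
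\[
B(s_i^{-1}p,\lambda r)\subset s_i^{-1}[B(p,r)]
\quad\text{if } B(p,r)\subset U_i \text{ and } 0<r\le\delta.
\]
\end{definition}

Taking complements, the last condition says that for $0<r\le\delta$,
\begin{equation}\label{eq:expand}
B(p,r)\subset U_i\ \text{ and }\ d(p,q)\ge r
\quad\Longrightarrow\quad
d(s_i^{-1}p,s_i^{-1}q)\ge\lambda r.
\end{equation}

\begin{lemma}\label{lem:separate}
Let $\D$ be an expanding datum. If $A\subset M$ is closed and nonempty and $p\notin A$, then $d(gp,g[A])>\delta$ for some $g\in\Gamma$.
\end{lemma}

\begin{proof}
Put $r=d(p,A)>0$. If $r\le\delta$, choose $i$ with $B(p,\delta)\subset U_i$. Then $d(s_i^{-1}p,s_i^{-1}[A])\ge\lambda r$ by \eqref{eq:expand}. Repeat until the distance exceeds $\delta$.
\end{proof}

\begin{definition}[Paths and rays]
Let $x\in M$ and $0<\eta\le\delta$. A \emph{$(\D,\eta)$-path} for $x$ is a sequence $(g_k)_{k\ge0}$ in $\Gamma$ such that, for each $k\ge0$, there is $i\in I$ with
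\[
g_{k+1}=g_ks_i\quad\text{and}\quad B(g_k^{-1}x,\eta)\subset U_i.
\]
It is a \emph{$(\D,\eta)$-ray} if its starting point $g_0$ lies in $S$.
\end{definition}

The rays are exactly the sequences $s_{\alpha(0)}\cdots s_{\alpha(k)}$ associated in \cite{Kim} with the $(\D,\eta)$-codes $\alpha$ for $x$, since the first letter of a code is unrestricted. Every element of $\Gamma$ is the starting point of a path for $x$, because every $\eta$-ball lies in some $U_i$.

\begin{definition}[Refinement]
An expanding datum $\D'=(I',\U',S',\lambda',\delta')$ \emph{refines} $\D$ if $I\subset I'$, $\lambda'\le\lambda$, $\delta\le\delta'$, and, for all $i\in I$, $U_i\subset U_i'$ and $s_i=s_i'$.
\end{definition}

In this case every $(\D,\eta)$-path for $x$ is a $(\D',\eta)$-path for $x$. We write $s_i$ in place of $s_i'$ for all $i\in I'$.

\subsection{Meandering hyperbolicity}

For two $(\D',\eta)$-paths, write $(g_k)\approx_L(h_k)$ if there are infinite sets of indices $P$ and $Q$ such that $\{g_k:k\in P\}$ and $\{h_k:k\in Q\}$ are at Hausdorff distance at most $L$ in $(\Gamma,d_{S'})$.

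\begin{definition}[Meandering hyperbolicity]\label{def:mh}
The action of $\Gamma$ is \emph{meandering hyperbolic} if there are an expanding datum $\D$, a refinement $\D'$, and $L\ge0$ with the following property. For all $x\in M$ and $0<\eta\le\delta$, any two $(\D,\eta)$-rays for $x$ are joined by a finite chain of $(\D',\eta)$-rays for $x$ in which consecutive members are related by $\approx_L$.
\end{definition}

We will use this property at an arbitrary base point of $\Gamma$.

\begin{lemma}\label{lem:chain}
In the setting of Definition~\ref{def:mh}, let $g\in\Gamma$. Any two $(\D,\eta)$-paths for $x$ that start in $gS$ are joined by a finite $\approx_L$-chain of $(\D',\eta)$-paths for $x$.
\end{lemma}

\begin{proof}
Left multiplication by $g$ preserves $d_{S'}$ and, for either datum, maps the paths for $g^{-1}x$ bijectively to the paths for $x$. Apply the definition to $g^{-1}x$.
\end{proof}

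\section{Shadowing for Meandering-Hyperbolic Actions}\label{sec:shadow}

Shadowing for finitely generated groups was introduced by Osipov--Tikhomirov \cite{OT}. We use the formulation in \cite{Dou}, with indices inverted to match our convention for paths.

\begin{definition}[Shadowing]
Let $F\subset\Gamma$ be finite and $\tau>0$. A family $(y_g)_{g\in\Gamma}$ in $M$ is an \emph{$(F,\tau)$-pseudo-orbit} if
\[
d(f^{-1}y_g,y_{gf})\le\tau\qquad(g\in\Gamma,\ f\in F).
\]
The action has the \emph{shadowing property} if for every $\ep>0$ there are $F$ and $\tau$ such that each $(F,\tau)$-pseudo-orbit admits a point $x\in M$ with $d(g^{-1}x,y_g)\le\ep$ for all $g\in\Gamma$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Take $\D$, $\D'$, and $L$ as in Definition~\ref{def:mh}, and set
\[
\eta=\delta/2,\qquad F=\{f\in\Gamma:|f|_{S'}\le L+1\}.
\]
We are free to decrease $\ep$. By uniform continuity, we may thus assume that $\ep\le\eta$ and that $d(p,q)\le\ep$ implies $d(f^{-1}p,f^{-1}q)<\eta/2$ for all $f\in F$. Put
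\[
\tau=\tfrac12\min\{\eta,(\lambda'-1)\ep\}.
\]
Let $(y_g)$ be an $(F,\tau)$-pseudo-orbit. For $x\in M$, define the \emph{error} at $g\in\Gamma$ by
\[
e_x(g)=d(g^{-1}x,y_g).
\]
It satisfies two inequalities.
\begin{itemize}
\item[(A)] If $e_x(g)\le\ep$ and $f\in F$, then $e_x(gf)<\eta$.
\item[(B)] If $e_x(g)>\ep$, $i\in I'$, and $U_i'$ contains $B(g^{-1}x,\eta)$ or $B(y_g,\eta)$, then
\[
e_x(gs_i)\ge\min\{e_x(g),\eta\}+\tau>\ep.
\]
\end{itemize}
For (A), note that $e_x(gf)\le d(f^{-1}g^{-1}x,f^{-1}y_g)+\tau<\eta$. For (B), put $r=\min\{e_x(g),\eta\}\ge\ep$ and apply \eqref{eq:expand} for $\D'$ to the points $g^{-1}x$ and $y_g$, taking $p$ to be the center of the ball contained in $U_i'$. This gives
\[
e_x(gs_i)\ge d(s_i^{-1}g^{-1}x,s_i^{-1}y_g)-\tau\ge\lambda'r-\tau\ge r+\tau.
\]

Call a path $(g_k)$ for $x$ \emph{good} if $e_x(g_k)\le\ep$ for all $k\ge0$. It suffices to find one point $x$ for which a good path starts at every element of $\Gamma$.

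\medskip
\noindent\textbf{Step 1. Some point $x$ has a good $(\D,\eta)$-path starting at $1$.}
\medskip

Let $g_0=1$ and $g_{k+1}=g_ks_{i_k}$, where $i_k\in I$ is chosen so that $B(y_{g_k},\delta)\subset U_{i_k}$. The compact set $K_k=\{x\in M:e_x(g_k)\le\ep\}$ contains $g_ky_{g_k}$, and $K_{k+1}\subset K_k$ by~(B). Hence there is a point $x\in\bigcap_kK_k$, which we now fix. Since $\ep+\eta\le\delta$,
\[
B(g_k^{-1}x,\eta)\subset B(y_{g_k},\delta)\subset U_{i_k}.
\]
Thus $(g_k)$ is a good $(\D,\eta)$-path for $x$.

\medskip
\noindent\textbf{Step 2. Goodness is preserved by $\approx_L$.}
\medskip

Let $(g_k)\approx_L(h_k)$ be any two related $(\D',\eta)$-paths for $x$, with $(g_k)$ good. For infinitely many $k$ we have $h_k\in g_jF$ for some $j$, and so $e_x(h_k)<\eta$ by~(A). Suppose that $e_x(h_m)>\ep$ for some $m$. By~(B), from that index on the error grows by at least $\tau$ at each step until it is at least $\eta$, and then it stays at least $\eta$. This is a contradiction, so $(h_k)$ is good.

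\medskip
\noindent\textbf{Step 3. A good $(\D,\eta)$-path for $x$ starts at every $g\in\Gamma$.}
\medskip

Suppose that such a path starts at $g$. Deleting its first term gives a good $(\D,\eta)$-path starting in $gS$. By Lemma~\ref{lem:chain} and Step~2, every $(\D,\eta)$-path for $x$ starting in $gS$ is good. In particular, a good one starts at $gs$ for each $s\in S$. Since $S$ is a symmetric generating set, the claim follows from Step~1 by induction on word length.
\end{proof}

\section{Local $C^0$-semi-rigidity}\label{sec:rigid}

The orbits of a nearby action are pseudo-orbits of $\iota$. The semi-conjugacy sends each of them to the orbit that shadows it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$ be the constant of an expanding datum for $\iota$. We may assume that $\ep\le\delta/2$. Take $F$ and $\tau$ from Theorem~\ref{thm:shadow}, and let $\mathcal V$ be the neighborhood of $\iota$ consisting of those $\rho$ for which
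\[
d(f^{-1}p,\rho(f)^{-1}p)\le\tau\qquad(f\in F,\ p\in M).
\]
Fix $\rho\in\mathcal V$ and consider the closed set
\[
R=\{(y,x)\in M\times M: d(\rho(g)y,gx)\le\ep\text{ for all }g\in\Gamma\}.
\]

For each $y\in M$, the points $y_g=\rho(g)^{-1}y$ form an $(F,\tau)$-pseudo-orbit, so $(y,x)\in R$ for some $x$. If also $(y,x')\in R$, then $d(gx,gx')\le2\ep\le\delta$ for all $g$, and Lemma~\ref{lem:separate} with $A=\{x'\}$ gives $x=x'$. Thus $R$ is the graph of a map $\phi:M\to M$.

This map is continuous, because its graph is closed and $M$ is compact. It is equivariant, because $R$ is invariant under $(y,x)\mapsto(\rho(h)y,hx)$ for every $h\in\Gamma$. Taking $g=1$ in the definition of $R$ gives $d(\phi(y),y)\le\ep$.

Finally, the image $A=\phi[M]$ is closed and $\iota$-invariant, and every point of $M$ is within $\ep$ of it. Hence $d(gp,g[A])=d(gp,A)\le\delta$ for all $p\in M$ and $g\in\Gamma$. Lemma~\ref{lem:separate} gives $A=M$, so $\phi$ is surjective.
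\end{proof}

\end{document}
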